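\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\osc}{{\rm osc}}
\begin{document}
\title{Exact and Anomalous Density Correlations of\\
Inviscid Burgers Turbulence in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the forced Burgers equation together with the continuity equation on
the $d$-dimensional torus, at vanishing viscosity and with no closure
assumption. The force is white in time and has finitely many modes, and matter
is injected at a small scale. We prove that the $(d+1)$-point density
correlation decays, in logarithmic average, as the inverse square of the volume
spanned by the points. Its amplitude and its velocity generating function are
identified in every dimension. For $d=1$ this gives the two-point exponent $2$,
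in place of the value $3/2$ given by the proposed formula $\alpha_d=d+1/2$. In
general, $\alpha_d=d+1$ exactly when the force separates in Cartesian
coordinates, and otherwise $d<\alpha_d<d+1$. The anomaly comes from exponential
growth of material lines, which also makes the set of particles that escape
point clusters a fractal.\\
PACS numbers 47.27.Gs, 47.40.Ki and 05.45.Df
\end{abstract}

Matter carried by a Burgers flow is stretched between the shocks and collected
inside them. Its correlations therefore test how well a statistical theory of
turbulence accounts for singularities. Polyakov \cite{Pol} closed the equation
for the generating function of velocity differences by a conjectured operator
product expansion. Boldyrev \cite{Bol} added the density. In one dimension he
reported a numerical two-point exponent close to $2$, explained it qualitatively
by the profile of a viscous shock, and argued within the closure that weighting
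by passive scalar gradients leaves the generating function unchanged. Davoudi et
al.\ \cite{Dav} treated two and three dimensions. Naji and Rouhani \cite{NR}
then proposed, for a smooth force in any dimension, the stationary solution
\begin{equation}
F_2=\langle\rho(x_1)\rho(x_2)e^{\lambda\,\delta u}\rangle\propto
r^{-\alpha_d}\exp[c(\lambda r)^{3/2}],\qquad \alpha_d=d+\tfrac12 .
\label{NR}
\end{equation}
Here $r=|x_1-x_2|$ and $\delta u$ is the longitudinal velocity difference. The
corresponding probability density function (PDF) has an algebraic tail with
exponent $-5/2$. Equation (\ref{NR}) was obtained by omitting the dissipative
term and adopting an ansatz for the angular dependence.

The velocity field alone is now much better understood. The stationary solution
was constructed by E, Khanin, Mazel and Sinai \cite{EKMS} for $d=1$, and by
Iturriaga and Khanin \cite{IK} for all $d$. Hyperbolicity of the global
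minimizer was proved in \cite{EKMS} for $d=1$ and in \cite{KZ} for kicked
forcing in any dimension. E and Vanden-Eijnden \cite{EV} found that the left
tail of the gradient PDF decays faster than the inverse cube, and derived the
exponent $-7/2$. Matter is known to gather on the main shock, or on the
topological shocks when $d\ge2$ \cite{EKMS,BIK}, and its motion inside shocks
was determined in \cite{Bog,KS}. Quantitative results on the density mostly
concern its one-point tail \cite{FBV}, solvable decaying flows \cite{Val}, or
Gaussian model velocities \cite{CKV}. We know of no determination of $\alpha_d$
for the forced dynamics that avoids a closure.

In this paper we work directly with the particle trajectories. We find that a
universal law does hold in every dimension, but for the $(d+1)$-point function.
For $d=1$ it replaces both factors of (\ref{NR}). For $d\ge2$ we show that the
two-point exponent depends on the forcing spectrum, and we determine exactly
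which forces make it anomalous. The proofs use the results of \cite{IK} stated
below, and standard facts on semiconcave functions \cite{CS} and Hausdorff
measure \cite{Mat}.
\vspace{0.3in}

We consider the limit $\nu\to0$ of
\begin{equation}
\partial_tu+(u\cdot\nabla)u=\nu\nabla^2u+\partial_t\nabla W,\qquad
\partial_t\rho+\nabla\cdot(\rho u)=0
\end{equation}
on $\T^d=\R^d/\Z^d$, where $u=\nabla\phi$ with $\phi$ periodic, and
\begin{equation}
W(x,t)=\sum_{k\in\K}\sigma_k\,[B_k(t)\cos2\pi k\cdot x+
\tilde B_k(t)\sin2\pi k\cdot x].
\label{force}
\end{equation}
The $B_k,\tilde B_k$ are independent two-sided Brownian motions, $\sigma_k>0$,
and $\K$ is a finite set of nonzero vectors which generates $\Z^d$. We call the
force {\it separable} if each $k\in\K$ lies on a coordinate axis. This is always
so for $d=1$. The isotropic short-distance correlator of \cite{NR} is also
included: give the unit vectors $e_i$ the weight $\sigma_k^2=2^d$ and the
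vectors $(1,\pm1,\ldots,\pm1)$ the weight $1$, so that
$\sum\sigma_k^2(k\cdot x)^4\propto|x|^4$.

The inviscid solution is given for $s<t$ by
\begin{gather}
\phi(x,t)=\min_{\gamma(t)=x}\,[\phi(\gamma(s),s)+{\cal A}_{s,t}(\gamma)],
\label{LO}\\
{\cal A}_{s,t}(\gamma)=W(\gamma(t),t)-W(\gamma(s),s)+
\int_s^t[\tfrac12|\dot\gamma|^2-\dot\gamma\cdot\nabla W(\gamma,t')]\,dt'.
\nonumber
\end{gather}
The action depends only on the time increments of $W$. The modes in
(\ref{force}) embed the torus, and $\sum_k\cos2\pi k\cdot x$ has a single
nondegenerate maximum. For such forces it is proved in \cite{IK} that the
following hold almost surely. Equation (\ref{LO}) has one solution defined for
all times, up to a constant, and its gradient at time $t$ depends only on the
force before $t$. There is exactly one {\it global minimizer} $\gamma_*$, that
is, one curve on the torus which minimizes the action between its endpoints on
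every finite interval. We use this solution, which is statistically stationary
and homogeneous.

Particles obey $\dot X\in\partial\phi(X,t)$, where $\partial$ is the
superdifferential in $x$. This is the motion selected by vanishing viscosity
\cite{Bog,KS}, and we take it as the definition of inviscid transport. We write
$X_{s,t}$ for the flow lifted to $\R^d$, and $X_t=X_{0,t}$.

A correlation $r^{-\alpha}$ with $\alpha>d$ is not integrable at the origin, so
(\ref{NR}) requires a small-scale cutoff. It also requires a supply of matter,
since without one the correlation at $r\ne0$ dies out (see (\ref{decay}) below).
We provide both by dropping blobs $\epsilon^{-d}b(x/\epsilon)$ at uniform
Poisson points of space-time. Here $b$ is a radial probability density with
compact support. By Campbell's formula, the stationary correlations between
particles of the same blob are proportional to the time integrals of the
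correlations of one blob. These are the objects we study.

To define them, let $y_0,\ldots,y_d$ be independent with density $b$, and put
$x_i=X_t(\epsilon y_i)$. Let $R$ be the matrix whose columns are the shortest
representatives $r_i$ of $x_i-x_0$ modulo $\Z^d$. Let $U$ have the columns
$u(x_i,t)-u(x_0,t)$, with any value in $\partial\phi$ used at a shock. We set
\begin{align}
\int f(y)\,dG_2&=\lim_{\epsilon\to0}\int_0^\infty
\langle f(r_1/\epsilon)\rangle\,dt,\label{G2}\\
\int f(v,A)\,d\hat G_{d+1}&=\lim_{\epsilon\to0}\int_0^\infty
\langle f(\epsilon^{-d}|\det R|,\,UR^{-1})\rangle\,dt .\label{Gd}
\end{align}
The test functions are bounded and continuous, and vanish unless $|y|$,
respectively $v$, lies in a compact subset of $(0,\infty)$. We shall see that
the limits exist. The universal region $\epsilon\ll r\ll1$ corresponds to large
$|y|$ and $v$. To measure the two-point exponent we use
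\begin{equation}
M(z)=\int_{|y|\le z}|y|\,dG_2 .
\end{equation}
A correlation $|y|^{-\alpha}$ gives $M\propto z^{d+1-\alpha}$ if $\alpha<d+1$,
gives $M\propto\log z$ if $\alpha=d+1$, and gives a bounded $M$ otherwise.

Our results are the following. In them $\nabla u$ is the pointwise velocity
gradient, which exists almost everywhere.

(A) {\it For every $d$ and every force (\ref{force}) there is a constant
$\chi\in(0,\infty)$ such that
\begin{equation}
\lim_{z\to\infty}\frac1{\log z}\int_{v\le z}v\,f(A)\,d\hat G_{d+1}
=\frac{\langle w\rangle}{\chi}\,\langle f(\nabla u)\rangle
\label{exact}
\end{equation}
for every Borel $f$ with $\langle f(\nabla u)^2\rangle<\infty$. Here
$w=|\det(y_1-y_0,\ldots,y_d-y_0)|$, and $\chi$ is the mean rate of volume
expansion along $\gamma_*$.}

(B) {\it If the force is separable, $M(z)/\log z$ tends to a finite positive
limit, so that $\alpha_d=d+1$. If it is not, there are
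$0<\beta_1\le\beta_2<1$ such that for all large $z$
\begin{equation}
z^{\beta_1}\le M(z)\le z^{\beta_2}.
\label{anom}
\end{equation}
Thus $d<\alpha_d<d+1$, where $\alpha_d$ denotes any limit point of
$d+1-\log M(z)/\log z$.}

(C) {\it Let $\Sigma$ be the set of points which have no neighbourhood that is
collapsed to a point by some $X_t$. If the force is not separable, the Hausdorff
dimension of $\Sigma$ is almost surely strictly between $d-1$ and $d$.}
\vspace{0.3in}

We begin with some estimates of a standard kind \cite{IK,Bog}. The letters $C,c$
denote positive constants which may change from line to line. A function is
$L$-semiconcave if it becomes concave on subtracting $L|x|^2/2$. Put
\[
N_t=\sup_{s,s'\in[t-1,t]}\|W(\cdot,s)-W(\cdot,s')\|_{C^3},\qquad
\tau=\frac1{1+N_t},
\]
and normalize $W(\cdot,t)=0$. Along a minimizer, $P=\dot\gamma-\nabla W$ obeys
\begin{equation}
\dot P=-(\nabla\nabla W)\,\dot\gamma .
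\label{EL}
\end{equation}
Hence $1+N_t+|P|$ changes by a bounded factor on $[t-\tau,t]$. Comparison with a
shortest straight path gives $\int_{t-\tau}^t|\dot\gamma|^2\le C/\tau$, so
$|\dot\gamma|\le C/\tau$ on that interval. Now displace $\gamma(s)$ by
$\pm h(s-t+\tau)/\tau$ there, with $|h|\le1$. The second difference of the action
is at most $C|h|^2/\tau$. Thus $\phi(\cdot,t)$ is $L_t$-semiconcave with
\begin{equation}
L_t=C(1+N_t),
\label{semi}
\end{equation}
whatever the data at time $t-1$.

Semiconcavity gives $(q-q')\cdot(x-x')\le L_t|x-x'|^2$ for supergradients $q,q'$
at $x,x'$. Trajectories are therefore unique forward in time. Since $N_t$ has
Gaussian tails and a finite range of dependence, for each $n>0$
\begin{equation}
{\rm Lip}\,X_t\le e^{\int_0^tL_s ds},\qquad
\langle e^{n\int_0^tL_s ds}\rangle\le Ce^{\Lambda_nt}
\label{lip}
\end{equation}
with $0<\Lambda_n<\infty$. By homogeneity, $J_t=DX_t(0)$ exists almost surely.

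Smoothing $u$ in space shows that $X_t$ is a uniform limit of uniformly
Lipschitz diffeomorphisms. It is therefore onto, and weak continuity of
Jacobians gives $\det DX_t\ge0$ and $\int_{\T^d}\det DX_t=1$. By the area
formula almost every point has exactly one preimage, and
\begin{equation}
\int_{\T^d}f(a)\det DX_t(a)\,da=\int_{\T^d}f(X_t^{-1}x)\,dx .
\label{area}
\end{equation}

We also need two continuity properties.

(i) {\it On a finite time interval, $\phi$ and $X$ depend continuously, in the
uniform norm, on the forcing path and on the initial potential, if the latter is
$L$-semiconcave with $L$ fixed.} Indeed, such data are uniformly Lipschitz, so
(\ref{EL}) bounds all speeds. Shifting a minimizer rigidly then gives uniform
semiconcavity. Continuity of $\phi$ follows from (\ref{LO}). Limits of
trajectories solve the limiting inclusion, whose solution is unique.

(ii) {\it Without force, the flows converge whenever semiconcave initial
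potentials converge uniformly to a semiconcave $\phi_0$, even with no common
$L$.} To see this, let $\phi_0$ be $V$-Lipschitz and let the difference of the
data have oscillation at most $\delta$. Then (\ref{LO}) bounds the speed at time
$t$ by
\begin{equation}
2V+\sqrt{2\delta/t}.
\label{speed}
\end{equation}
Particles thus move little before a small time $t_0$. After $t_0$ all the
solutions are $1/t_0$-semiconcave and (i) applies. The limiting flow is
Lipschitz uniformly in $t_0$, so we may let $t_0\to0$.
\vspace{0.3in}

Next we show that two particles can be made to merge, and that for $d\ge2$ one
can choose which periodic images merge. Call $\K$ {\it connected} if it cannot be
split into two nonempty mutually orthogonal parts. In general the connected
components of $\K$ generate orthogonal lattices whose sum is $\Z^d$. Each $e_i$
has unit length and so lies in just one of them. The coordinates therefore fall
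into blocks, $\phi$ is a sum, and $X_t$ is a product of independent flows with
connected forcing. The force is separable exactly when all blocks are
one-dimensional.

Suppose then that $\K$ is connected. Let ${\cal C}\subset\R^d$ be a compact set
containing no nonzero integer vector, with ${\cal C}\subset(-1,1)$ if $d=1$. We
claim the following.

(P) {\it There are $T,p,\delta>0$ with this property. Let $x,x'\in\R^d$ depend
only on the force before time $t$, with $x'-x\in{\cal C}$. On the event
$N_t\le1$, the conditional probability that $X_{t,t+T}$ takes a single value on
$B(x,\delta)\cup B(x',\delta)$ is at least $p$.}

The proof has three steps. The first adapts to nonsmooth solutions the
saturation method of Agrachev and Sarychev \cite{AS}, in the form found by Duca
and Nersesyan \cite{DN} for the nonlinearity $|\nabla f|^2$. The connectedness
condition also comes from \cite{DN}. A {\it control} is a continuous
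deterministic path put in place of the Brownian motions. Call a continuous
function $g$ {\it attainable} if, for every semiconcave $\phi_0$, some control
brings the potential arbitrarily close to $\phi_0+g$, up to a constant, while
displacing all particles arbitrarily little. Sums and uniform limits of
attainable functions are attainable. So is any combination $g$ of the forced
modes: if $W=tg/\tau$ on $[0,\tau]$, speeds stay bounded as $\tau\to0$, and both
$\phi-W$ and the particles change by $O(\tau)$.

Suppose that all real multiples of a smooth $f$ are attainable. Add $\lambda f$,
wait a time $2/\lambda^2$ with no force, and add $-\lambda f$. If the additions
were exact, the resulting potential would be
\[
\min_h\Big[\phi_0(x+h)+\lambda f(x+h)-\lambda f(x)+\frac{\lambda^2|h|^2}4\Big]
=\phi_0(x)-|\nabla f(x)|^2+O(1/\lambda),
\]
since the minimizing $h$ is $O(1/\lambda)$. Errors in the additions are not
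amplified by (\ref{LO}) and can be made as small as we wish. By (\ref{speed}) the
particles move by $O(1/\lambda)$. Hence $-|\nabla f|^2$ is attainable.

Let $\Gamma$ be the set of wave vectors whose modes are attainable with every
amplitude and phase. For $k,l\in\Gamma$ take for $f_1,f_2$ the real and imaginary
parts of $a(e^{2\pi ik\cdot x+i\theta}+e^{2\pi il\cdot x})$, with $a$ real. Then
\[
|\nabla f_1|^2+|\nabla f_2|^2={\rm const}+
8\pi^2a^2\,(k\cdot l)\cos[2\pi(k-l)\cdot x+\theta].
\]
As $\Gamma=-\Gamma$, we get $k\pm l\in\Gamma$ whenever $k\cdot l\ne0$. In
particular $\Gamma$ is closed under integer multiples. Suppose that $\Gamma$
contains a lattice $\Gamma_0$ and that $k\in\K$ is not orthogonal to it. Let
$m\in\Gamma_0$ and let $j\neq0$ be an integer. If $m\cdot k\ne0$, then
$m+jk\in\Gamma$. Otherwise choose $n\in\Gamma_0$ with $n\cdot k\ne0$, so long that
$(m+n+jk)\cdot n\ne0$. Then $m+n+jk\in\Gamma$, and subtracting $n$ again gives
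$m+jk\in\Gamma$. Thus $\Gamma\supset\Gamma_0+\Z k$. By connectedness
$\Gamma=\Z^d$, so every continuous function is attainable. In other words, the
potential can be reset at will, almost without moving the particles.

The second step is to build a trap. We use an acute shock node in the sense of
\cite{Bog}, and check that it survives rough perturbations. Let $n_0,\ldots,n_d$
be unit vectors with $n_i\cdot n_j=-1/d$ for $i\ne j$. They sum to zero and
satisfy $\max_in_i\cdot h\ge|h|/d$. With $\ell=1/10$ put
\[
g_*(x)=\tfrac12\min_i{\rm dist}_{\T^d}(x,\ell n_i)^2 .
\]
The unforced solution is $g_*/(1+t)$. It has a strict local maximum at $0$, and
the particle at $0$ stays there. Fix a small $\eta>0$, and suppose that
\begin{equation}
\osc(\phi(\cdot,0)-g_*)<\delta_0,\qquad
\sup_{0\le t\le2}\|W(\cdot,t)\|_{C^3}<\delta_0,
\label{trap}
\end{equation}
where $W(\cdot,0)=0$ and $\delta_0$ is small depending on $\eta$. We show that
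$X_{1,2}$ is then constant on $B(0,\eta/2)$.

Put $\psi=\phi-W$, and consider $|x|\le\eta$ and $1\le t\le2$. By (\ref{semi}),
$\psi$ is semiconcave with a constant independent of $\eta$. As $\delta_0\to0$,
(\ref{EL}) and the speed bound show that minimizers converge near their final
time, in $C^1$ and along subsequences, to minimizers of the unforced solution.
So every limiting gradient of $\psi$ is within $2\eta$ of one of the vectors
$q_i=-\ell n_i/(1+t)$. Also, any point $x_*(t)$ that maximizes $\psi(\cdot,t)$ on
the ball has $|x_*|<\eta/10$.

The set $\partial\psi(x_*)$ is the convex hull of the limiting gradients at
$x_*$, and it contains $0$. Every index $j$ must occur among these gradients,
since otherwise they would all have a positive component along $n_j$. For small
$\eta$ it follows that $\partial\psi(x_*)\supset B(0,\mu)$ with
$\mu=\ell/(4d)$. By semiconcavity, for $|x|\le\eta$ and
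$q\in\partial\phi(x,t)$,
\begin{equation}
\psi(x,t)\le\psi(x_*,t)-\tfrac\mu2|x-x_*|,\qquad
q\cdot(x-x_*)\le-\tfrac\mu2|x-x_*| .
\label{sharp}
\end{equation}
The $q_i$ have equal lengths, so $\partial_t\psi=-|\nabla\phi|^2/2$ is within
$C\eta$ of a function of $t$ alone. The oscillation of
$\psi(\cdot,t')-\psi(\cdot,t)$ on the ball is thus at most $C\eta|t'-t|$. By the
first inequality in (\ref{sharp}), $x_*$ is unique and moves with speed at most
$C\eta$. By the second, $|X-x_*|$ decreases at a rate at least $\mu/4$ as long as
it is positive. For small $\eta$, a particle which is in $B(0,\eta/2)$ at time
$1$ therefore stays in $B(0,\eta)$ and is at $x_*(2)$ at time $2$.

The third step is to steer the pair into the trap. If $g$ is smooth and
$\|\nabla\nabla g\|<1$, the unforced flow with initial potential $g$ is
$X_1(a)=a+\nabla g(a)$. By the first step and (ii), controls approximate any
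finite composition of such maps. Choose $g$ constant near $x$ and affine, with a
small slope, near the second particle. Repeating this, we move $x'$ along any
path which avoids $x+\Z^d$, while $x$ stays fixed. Our condition on ${\cal C}$
ensures that either $x'=x$ or such a path leads arbitrarily close to $x$. We then
reset the potential to $g_*(\cdot-x)$ and switch the force off for two units of
time. By (ii), both particles are in $B(x,\eta/2)$ after the first unit.

This last condition and (\ref{trap}) are open. By (i) they persist for nearby
initial points, nearby $L$-semiconcave potentials and nearby forcing paths. A
neighbourhood of a control has positive Wiener measure. When $N_t\le1$, the
triples $(\phi,x,x')$, taken modulo constants and common integer shifts, lie in
a compact set. Since merging is permanent, a finite cover gives common values of
$T,p,\delta$. This proves (P).

Divide time into {\it trials} of length $T+1$. At the end of the first unit of a
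trial we have $N_t\le1$ with a fixed positive probability, independently of
earlier trials, and (P) can then be applied. Each trial thus succeeds with
conditional probability at least some $p_1>0$. Taking
${\cal C}=[-\frac12,\frac12]^d$ gives $\kappa>0$ such that, uniformly in $a,a'$,
\begin{equation}
\Prob(X_t(a)\ne X_t(a')\bmod\Z^d)\le Ce^{-\kappa t},\qquad
\Prob(J_t\ne0)\le Ce^{-\kappa t}.
\label{decay}
\end{equation}
Applied to each block, this proves (\ref{decay}) for every $\K$.

We can now take the limits in (\ref{G2}) and (\ref{Gd}). At fixed $t$ we have
$r_i/\epsilon\to J_t(y_i-y_0)$. If $\det J_t=0$, the test function in (\ref{Gd})
eventually vanishes. If $\det J_t>0$, then by (\ref{area}), homogeneity and
Alexandrov's theorem, $\partial\phi$ is almost surely differentiable at $X_t(0)$,
so $UR^{-1}\to\nabla u(X_t(0),t)$. The first bound in (\ref{decay}) dominates the
time integrals. Therefore
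\begin{align}
\int f\,dG_2&=\int_0^\infty\langle f(J_t(y_1-y_0))\rangle\,dt,\label{rep2}\\
\int f\,d\hat G_{d+1}&=\int_0^\infty
\langle f(w\det J_t,\nabla u(X_t(0),t))\rangle\,dt .\label{repd}
\end{align}
These are identities between measures on $y\ne0$ and on $v>0$.
\vspace{0.3in}

We turn to the exact law (A). Let $x$ be uniform on the torus and independent of
the force. Let $S_t$ be the logarithm of $\det DX_{-t,0}$ at the preimage of $x$.
The main point is to prove that
\begin{equation}
S_t/t\to\chi\quad\mbox{in probability}.
\label{LLN}
\end{equation}
Backward trajectories approach $\gamma_*$, but the Jacobian is only a measurable
function of position, so this alone is not enough. We also need a bound on the
distribution of their positions.

Let $\gamma=\gamma^t$ be a minimizer in (\ref{LO}) which ends at $(x,t)$, with
$t\ge2$, continued indefinitely into the past. It is a particle trajectory. Let
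$\Psi(y,s)$ be the least action from $(y,s)$ to $(x,t)$. It depends only on $x$
and on the force after $s$. For $s\le t-1$, the argument for (\ref{semi}) and
its time reversal show that both $\phi$ and $\Psi$ are $\bar L_s$-semiconcave,
where $\bar L_s=C(1+N_s+N_{s+1})$. Their sum is minimal at $\gamma(s)$. Each is
therefore differentiable there, with gradients $\dot\gamma$ and $-\dot\gamma$,
and differs from its tangent plane by at most $\bar L_s|y-\gamma(s)|^2/2$. As in
Mather's graph theorem \cite{Mather}, this implies
\begin{equation}
|q-\dot\gamma(s)|\le3\bar L_s|y-\gamma(s)|\qquad
\mbox{for }q\in\partial\phi(y,s)\mbox{ or }-q\in\partial\Psi(y,s).
\label{graph}
\end{equation}
To check it, subtract the tangent plane, and apply the supergradient inequality
at $y$ to a step of length $|y-\gamma(s)|$ directed against the supergradient.

Let $\Omega_H$ be the event that $N_0,N_1,N_2\le H$. Fix $a\in\T^d$, and choose
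an element of $\partial\phi(a,0)$ measurably from the past. Let $\xi(s)$ solve
the Euler--Lagrange equation (\ref{EL}) on $[0,1]$ with this initial position
and velocity, ignoring shocks. Then $\dot\xi$ is a continuous martingale with
the constant, nondegenerate covariance rate $4\pi^2\sum_k\sigma_k^2kk^T$. It is
thus a Brownian motion, and $(\xi(1)\bmod\Z^d,\dot\xi(1))$ has a density bounded
by a constant. This remains true if we condition on the past, on $x$, and on the
force after time $1$.

Let $-q(y)$ be a measurable choice from $\partial\Psi(y,1)$, which is fixed by
this conditioning. Suppose that $\Omega_H$ holds and $|\gamma(0)-a|<r\le1$. By
(\ref{graph}) at $s=0$, Gronwall's inequality, and (\ref{graph}) at $s=1$,
\[
|\dot\xi(1)-q(\xi(1))|\le C_Hr .
\]
This confines $(\xi(1),\dot\xi(1))$ to a set of volume at most $C_Hr^d$. Hence
\begin{equation}
\Prob(\gamma^t(0)\in B(a,r),\ \Omega_H\mid\mbox{past})\le C_Hr^d
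\label{ac}
\end{equation}
uniformly in $t\ge2$. On $\Omega_H$, the conditional law of $\gamma^t(0)$
therefore has a bounded density.

Speeds of minimizers are bounded on every finite interval, and any limit of the
curves $\gamma^t$ as $t\to\infty$ is a global minimizer. By uniqueness
$\gamma^t(0)\to\gamma_*(0)$ almost surely, and (\ref{ac}) holds for $\gamma_*$
too. Let $Y(y)$ be the logarithm of $\det DX_{-1,0}$ at the preimage of $y$. It
depends only on the past and is finite for almost every $y$. Approximate it in
measure by functions of the past which are continuous in $y$. By (\ref{ac}), the
error at $\gamma^t(0)$ and at $\gamma_*(0)$ is small in probability, uniformly
in $t$. It follows that
\begin{equation}
Y(\gamma^t(0))\to Y(\gamma_*(0))\quad\mbox{in probability}.
\label{Yconv}
\end{equation}

Now consider the positions at time $-1$ of all minimizers which continue to time
$t$. By (\ref{graph}), $X_{-1,0}$ is bi-Lipschitz on this set, with constant
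$\exp(3\int_{-1}^0\bar L_sds)$. By (\ref{area}), $\gamma^t(-1)$ is almost surely
a density point of the set and a point of differentiability of the map. Thus
\[
|Y(\gamma^t(0))|\le3d\int_{-1}^0\bar L_s\,ds,
\]
and (\ref{Yconv}) holds in $L^1$ as well.

By the chain rule $S_n$ is a sum of $n$ unit-time terms, and the term for
$[-j-1,-j]$ is a time shift of $Y(\gamma^j(0))$. Its distance in $L^1$ from the
same shift of $Y(\gamma_*(0))$ tends to zero as $j\to\infty$. The terms $j=0,1$
are almost surely finite. The time shift of the force is ergodic, so Birkhoff's
theorem gives (\ref{LLN}) along the integers, with
\begin{equation}
\chi=\langle Y(\gamma_*(0))\rangle .
\end{equation}
The same bi-Lipschitz bound controls fractions of a unit of time. By
(\ref{area}) and (\ref{decay}),
\begin{equation}
\Prob(S_t\le s)=\langle\det J_t\,;\ \det J_t\le e^s\rangle\le Ce^{s-\kappa t},
\label{small}
\end{equation}
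so that $\chi\ge\kappa>0$.

Finally, (\ref{repd}), (\ref{area}) and stationarity give
\[
\int_{v\le z}v\,f(A)\,d\hat G_{d+1}
=\int_0^\infty\langle w\,f(\nabla u(x,0))\,;\ S_t\le\log(z/w)\rangle\,dt .
\]
Put $t=\theta\log z$. By (\ref{LLN}), the integrand tends to
$\langle w\rangle\langle f(\nabla u)\rangle$ for $\theta<1/\chi$, and to zero for
$\theta>1/\chi$. By (\ref{small}) and the Cauchy--Schwarz inequality, it is
bounded by $C\min(1,e^{(1-\kappa\theta)/2})$ when $z\ge e$. Dominated convergence
proves (A).
\vspace{0.3in}

We now examine how the two-point function depends on the force. Write
$y=y_1-y_0$, with components $y^i$. For a separable force $J_t$ is diagonal,
with independent entries $D_i\ge0$ of mean one. Let $M_i$ be the function $M$ of
the $i$-th one-dimensional problem. Since $|J_ty|\le\sum_iD_i|y^i|$ and each term
is at most $|J_ty|$, we have $M\le\sum_iM_i$. For a lower bound, keep only the
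events on which a single $D_i$ is nonzero. By independence and (\ref{decay}),
the loss at time $t$ is at most $Ce^{-\kappa t}$. Hence $M=\sum_iM_i+O(1)$, and
(A) gives
\begin{equation}
\lim_{z\to\infty}\frac{M(z)}{\log z}=\sum_{i=1}^d\frac{\langle|y^i|\rangle}{\chi_i},
\end{equation}
where $\chi_i$ is the expansion rate of the $i$-th problem.

For any force and $0<n<1$, H\"older's inequality, (\ref{lip}) and (\ref{decay})
give
\[
\langle\|J_t\|^n\rangle\le\Prob(J_t\ne0)^{1-n}\langle\|J_t\|\rangle^n
\le Ce^{-[(1-n)\kappa-n\Lambda_1]t}.
\]
This is integrable in $t$ if $n<\kappa/(\kappa+\Lambda_1)$. Then (\ref{rep2})
gives $M(z)\le Cz^{1-n}$, which proves the upper bound in (\ref{anom}).

The lower bound rests on the growth of material lines. Suppose first that $\K$ is
connected and $d\ge2$, and follow a segment from $a$ to $a+e_1$. Call a
subinterval {\it essential} once the images of its endpoints differ by a nonzero
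integer vector $k$. The flow commutes with integer shifts, so an essential
interval remains essential, and its image always has length at least one. The
whole segment is essential at time zero.

Take an essential interval at the moment of a trial when (P) is applied. Let $x$
be the image of its left endpoint. Let $x+h$ be the first point of the image arc
with $\max_i|h_i|=1/2$, say $|h_i|=1/2$. Choose $j\ne i$ and $m\in\{e_j,-e_j\}$
with $m\ne k$. This is where $d\ge2$ is needed. The vector $h-m$ is bounded and
has a half-integer coordinate, so it lies in a fixed set ${\cal C}$ allowed in
(P). If $x$ and $x+h-m$ merge, the interval splits into two essential intervals,
with the nonzero vectors $m$ and $k-m$.

Each essential interval thus splits in each trial with conditional probability
at least $p_1$, whatever the shape of its image. After $n$ trials the mean number
of intervals is at least $(1+p_1)^n$. No independence between intervals is needed
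for this. By homogeneity the mean length of the image of the segment is
$\langle|J_te_1|\rangle$, so
\begin{equation}
\langle\|J_t\|\rangle\ge ce^{\omega t},\qquad
\omega=\frac{\log(1+p_1)}{T+1}>0 .
\label{growth}
\end{equation}
Every nonseparable force has a connected block of dimension at least two, so it
also satisfies (\ref{growth}).

The vector $y$ is isotropic, and hence
$\langle|J_ty|\rangle\ge c\langle\|J_t\|\rangle$. Using (\ref{lip}),
\[
\langle|J_ty|\,;\ |J_ty|\le z\rangle\ge\langle|J_ty|\rangle-
\frac{\langle|J_ty|^2\rangle}z\ge ce^{\omega t}-\frac Cze^{\Lambda_2t}.
\]
Integrating over the unit interval which ends at $t=\Lambda_2^{-1}\log z$, we
find $M(z)\ge cz^{\omega/\Lambda_2}-C$. This completes the proof of (B).
\vspace{0.3in}

The same splitting governs the geometry of the closed set $\Sigma$. For a product
flow, $\Sigma$ is the union of the cylinders over the corresponding sets of the
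blocks. It is therefore enough to treat connected $\K$, and to prove the upper
bound for $d\ge1$ and the lower bound for $d\ge2$.

Suppose that a ball $B(a,r)$ meets $\Sigma$. For every $t$, either
$r\exp\int_0^tL_sds>\delta$, or all trials before $t$ have failed to collapse the
$\delta$-ball around the particle $a$. The probability is at most
$Cre^{\Lambda_1t}+Ce^{-\kappa t}$. A suitable $t$ makes this at most
$Cr^{\theta_0}$, with $\theta_0=\kappa/(\kappa+\Lambda_1)$. The mean number of
grid cubes of side $r$ which meet $\Sigma$ in one period is thus at most
$Cr^{\theta_0-d}$. By Fatou's lemma $\dim\Sigma\le d-\theta_0$ almost surely.

On the other hand, every closed essential interval meets $\Sigma$. Otherwise, by
compactness, $X_t$ would be constant on it for large $t$. Choose a nested sequence
of essential intervals by tossing an independent fair coin at each splitting, and
select the leftmost point of $\Sigma$ in their intersection. By Azuma's
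inequality, the chosen sequence almost surely has at least $p_1n/2$ splittings in
the first $n$ trials, for all large $n$. For almost every force we can therefore
fix $n_0$ so that this holds for all $n\ge n_0$ with positive coin probability.
Restrict the law of the selected point to that event. This gives a nonzero
measure carried by $\Sigma$.

By (\ref{lip}) there is a constant $\Lambda$ such that, almost surely for large
$n$, the Lipschitz constant after $n$ trials is at most $e^{\Lambda n}$. All
intervals present at that time then have length at least $e^{-\Lambda n}$. An
arbitrary interval of length $e^{-\Lambda n}$ meets at most three of them, so its
measure is at most $3\cdot2^{-p_1n/2}$. By the mass distribution principle,
$\Sigma$ meets the segment in dimension at least
$\theta_1=p_1\log2/(2\Lambda)$. By Fubini's theorem this holds almost surely for
almost every line parallel to $e_1$. A set of zero $(d-1+\theta)$-dimensional
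Hausdorff measure meets almost every such line in a set of zero
$\theta$-dimensional measure \cite{Mat}. Hence $\dim\Sigma\ge d-1+\theta_1$, and
(C) is proved.
\vspace{0.3in}

We conclude by comparing these results with (\ref{NR}). For $d=1$ we have
$v=r/\epsilon$ and $A=\delta u/r$. By (\ref{semi}), the function
$f(A)=e^{\zeta A}$ is allowed in (A) for every $\zeta\ge0$. Thus, in logarithmic
average over $r$ at fixed $\lambda r\ge0$,
\begin{equation}
F_2(r,\lambda)\simeq\frac{\epsilon\,\langle|y_1-y_0|\rangle}{2\chi\,r^2}\;
\langle e^{\lambda r\,\partial_xu}\rangle ,\qquad\epsilon\ll r\ll1 .
\end{equation}
The exponent agrees with the numerical value of \cite{Bol}, although the
small-scale cutoff there was viscous. The density-weighted PDF of $\delta u/r$
is the unweighted PDF of the velocity gradient. Its tail is therefore the one
studied in \cite{EV}, whose exponent $-7/2$ we have not rederived. One can see
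directly that this PDF differs from that of (\ref{NR}), which has mean zero. By
periodicity, $\langle\partial_xu\rangle$ is at least the mean total strength of
the shocks. This is positive, because the trap contains a shock and occurs with
positive probability.

For $d\ge2$ the derivation of (\ref{NR}) meets a further obstacle. It uses
$\partial_sF_2=\lambda\partial_\lambda F_2$ at $s=1$, where $s$ is the cosine of
the angle between the vector $\lambda$ and the separation $x$. For an isotropic
generating function the two sides differ by
$\lambda^2\langle\rho\rho\,\delta u_\perp^2e^{\lambda\delta u}\rangle$, where
$\delta u_\perp$ is one transverse component. The ansatz thus forces
$\delta u_\perp=0$. Then $F_2$ depends only on $r$ and $\lambda\cdot x$, and the
advection term cannot balance the forcing term $r^2|\lambda|^2F_2$.

Some questions remain open. For a nonseparable force we have confined $\alpha_d$
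to the interval $(d,d+1)$, but we have not computed it or shown that there is a
single limit point. In particular, (B) rules out a value common to all smooth
forces, but it does not exclude the number $d+1/2$ for a given nonseparable force,
such as the locally isotropic example above. The law (A) is proved in logarithmic
average and not scale by scale. Forces which are rough in space, also considered
in \cite{NR}, are not covered, since the bound (\ref{semi}) is not available for
them.

\end{document}
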